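\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Spf}{Spf}
\newcommand{\rg}{\mathrm{R}\Gamma}
\newcommand{\dr}{\mathrm{dR}}
\newcommand{\hk}{\mathrm{HK}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\GL}{\mathbb{GL}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\sg}{\mathscr{G}}
\newcommand{\sh}{\mathscr{H}}
\newcommand{\sm}{\mathscr{M}}
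\newcommand{\so}{\mathscr{O}}
\newcommand{\sd}{\mathscr{D}}
\newcommand{\sT}{\mathscr{T}}

\begin{document}
\title{On flip-flopping in dual towers: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dospinescu and Nizio{\l} that the Drinfeld and Lubin-Tate towers have the same compactly supported de Rham and Hyodo-Kato cohomologies, and that these are admissible representations of $\GL_d(K)$. Our isomorphism is canonical and exists for any two towers with the same limit, in particular for dual basic local Shimura varieties. It is obtained by pulling classes back to small neighborhoods of the common limit in the product of the towers. The tools are Krasner's lemma, the Poincar\'e lemma for a polydisc, and the Mayer-Vietoris sequence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
By a theorem of Faltings and Fargues \cite{Fal}, \cite{Far}, the Drinfeld and Lubin-Tate towers become isomorphic at infinite level. This identifies their torsion \'etale cohomologies, which commute with the passage to the limit. Differential forms do not, and the de Rham analog came much later. It was found in dimension $1$ by Colmez, Dospinescu and Nizio{\l} \cite{CDN}, and in general by Su \cite{Su}, by Dospinescu and Rodr\'iguez Camargo \cite{DR}, and by Dospinescu and Nizio{\l} \cite{DN}. The last paper also treats Hyodo-Kato cohomology.

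These proofs use $p$-adic Hodge theory at infinite level. In the one given here, cohomology is only ever taken on smooth rigid spaces, and one argument covers both theories.

\subsection{Motivation and strategy}
Let $K$ be a finite extension of $\Q_p$ with uniformizer $\varpi$, let $d>1$, and let $D$ be the central division algebra over $K$ of invariant $1/d$. Write $\sm^\varpi_\infty$ and $\LT^\varpi_\infty$ for the Drinfeld and Lubin-Tate towers of dimension $d-1$, divided by the central element $\varpi$. The cohomology of a tower means the colimit of the cohomologies of its levels. Our goal is the main theorem of \cite{DN} (Theorem 1.1 there).

\begin{theorem}[Drinfeld and Lubin-Tate flip-flopping]\label{mainLT}
For all $n\geq0$ we have
\[
H^n_{\dr,c}(\sm^\varpi_{\infty,C})\simeq H^n_{\dr,c}(\LT^\varpi_{\infty,C}),\qquad
H^n_{\hk,c}(\sm^\varpi_{\infty,C})\simeq H^n_{\hk,c}(\LT^\varpi_{\infty,C}),
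\]
compatibly with the action of $\GL_d(K)\times D^\times$. The first isomorphism is one of solid $C$-modules, the second one of solid $(\varphi,N,\sg_K)$-modules over $C^{\nr}$. The four representations are smooth, and their restrictions to $\GL_d(K)$ are admissible.
\end{theorem}

Call the towers $(X_i)$ and $(\check X_j)$, and their common limit $T$. The duality provides no map from $X_i$ to $\check X_j$, but it does provide a map from $T$ to $X_i\times\check X_j$. Take the cohomology of a neighborhood of the image, and pass to the colimit over all levels and all neighborhoods. The result receives a pullback map from each tower. We show that, with compact supports, both maps are isomorphisms.

By Mayer-Vietoris this can be checked at one point $t$ of $T$ at a time. Fix $j$ and local coordinates $s$ on $\check X_j$. For large $i$, the value $s(t)$ is close to the value of a tuple $f$ of functions on $X_i$. It follows that small neighborhoods of $t$ in the product can be taken to be tubes $\{|s-f|\leq r\}$. A tube is the product of a neighborhood of $t$ in $X_i$ with a polydisc, so the Poincar\'e lemma finishes the argument. All the maps are pullbacks along morphisms of rigid spaces over $K$, so they commute with Frobenius, monodromy and the Galois action.

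\subsubsection{Dual basic local Shimura varieties}
Let $(G,[b],\{\mu\})$ be a basic local Shimura datum with reflex field $E$, and let $(\check G,[\check b],\{\check\mu\})$ be its dual. The same proof gives \cite[Th.~1.2]{DN}.

\begin{theorem}[Local Shimura varieties flip-flopping]\label{mainSh}
For all $n\geq0$ we have
\begin{align*}
H^n_{\dr,c}(\Sh(G,b,\mu)_\infty)&\simeq H^n_{\dr,c}(\Sh(\check G,\check b,\check\mu)_\infty),\\
H^n_{\hk,c}(\Sh(G,b,\mu)_{\infty,C})&\simeq H^n_{\hk,c}(\Sh(\check G,\check b,\check\mu)_{\infty,C})
\end{align*}
as smooth representations of $G(\Q_p)\times\check G(\Q_p)$. The first isomorphism is one of solid $\breve E$-modules, the second one of solid $(\varphi,N,\sg_{\breve E})$-modules over $\breve\Q_p$.
\end{theorem}

\subsection{The basic flip-flopping result}
Let now $K$ be any complete discretely valued extension of $\Q_p$ with perfect residue field. A \emph{space} is a smooth, separated, partially proper rigid analytic space over $K$. A \emph{tower} is an inverse system $X=(X_i)_{i\in I}$ of spaces, indexed by a directed set, with finite \'etale surjective transition maps. A \emph{dual pair} consists of two towers $X,\check X$ and an isomorphism of diamonds over $\Spd K$
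\[
T:=\varprojlim_{i\in I}X_i^\diamond\simeq\varprojlim_{j\in J}\check X_j^\diamond.
\]

\begin{theorem}[Flip-flopping at infinity]\label{main}
For every dual pair there are quasi-isomorphisms
\begin{gather*}
\rg_{\dr,c}(X_\infty)\simeq\rg_{\dr,c}(\check X_\infty),\qquad
\rg_{\dr,c}(X_{\infty,C})\simeq\rg_{\dr,c}(\check X_{\infty,C}),\\
\rg_{\hk,c}(X_{\infty,C})\simeq\rg_{\hk,c}(\check X_{\infty,C})
\end{gather*}
in $\sd(K_\Box)$, $\sd(C_\Box)$ and $\sd_{\varphi,N,\sg_K}(C^{\nr}_\Box)$. They are natural for isomorphisms of dual pairs, including those that permute the levels.
\end{theorem}

No group appears in the statement. When the towers come from torsors under two groups, we recover \cite[Cor.~1.5]{DN} without its hypothesis on Lie algebra cohomology and without passing to open subgroups (Corollary \ref{equiv}). The route to Theorems \ref{mainLT} and \ref{mainSh} in \cite{DN} goes through a comparison of continuous group cohomologies that keeps track of the Hodge filtration \cite[Th.~1.4]{DN}. We neither use nor reprove that comparison.

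\begin{remark}[Related work]\leavevmode
\begin{enumerate}
\item The proof in \cite{DN} combines comparison theorems for period sheaves, Galois cohomology of period rings, and a cancellation argument. Those in \cite{Su} and \cite{DR} use locally analytic vectors at infinite level and concern de Rham cohomology; the isomorphism of \cite{DR} is also canonical. Both \cite{DN} and \cite{DR} point to a further approach through the de Rham stacks of \cite{ABLRS}.
\item The principle that a homotopy invariant theory does not notice the completion of a tower is due to Vezzani \cite{Vez}, and it underlies the continuity theorem of \cite{AGV}. Le Bras observed that motivic techniques of this kind yield de Rham flip-flopping, through the de Rham realization of Berkovich motives \cite{Sch2}; see the introduction of \cite{DR}. This is the closest approach to ours, and Proposition \ref{point} is a pointwise form of Vezzani's principle. What we add is that the product of the towers supplies a global comparison map in advance. The pointwise statement then suffices, and one needs no category of motives and no extension of the cohomology theory to diamonds.
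\item Comparing two embeddings by means of tubes in their product is Berthelot's device in rigid cohomology \cite{Bt}. The proof of Proposition \ref{global} is a classical argument of sheaf theory, cf.\ \cite[Ch.~II]{Bre}.
\item For admissibility we follow \cite{DN}, where the idea is credited to Fargues, and view a Lubin-Tate space as the tube of a point in a scheme of finite type. We take this scheme from Strauch's local construction \cite{Str}, so that no Shimura variety is needed.
\end{enumerate}
\end{remark}

\noindent{\bf Notation and conventions.}
We write $k$ for the residue field of $K$, $C$ for a completed algebraic closure, $\sg_K$ for the absolute Galois group, and $C^{\nr}$ for the maximal unramified extension of $W(k)[1/p]$ in $C$.

The Berkovich space of a space $Y$ is denoted by $|Y|$. It is locally compact Hausdorff, and its open subsets are again spaces. The local ring at $y\in|Y|$ has dense image in the completed residue field $\sh(y)$. A \emph{dagger affinoid} of $Y$ is an affinoid open for the canonical dagger structure on $Y$ \cite[Th.~2.27]{GK1}, viewed as a compact subset of $|Y|$. Every point has a basis of such neighborhoods, and the intersection of two dagger affinoids is a dagger affinoid. We write $\B^m\subset\A^m$ for the closed unit polydisc.

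We write $\sd(\Lambda_\Box)$ for the derived $\infty$-category of solid $\Lambda$-modules, and $[M\to M']$ for a mapping fiber. To argue with elements we use the functors $h^n(M):=H^n(M)(\Sigma)$, where $\Sigma$ is an extremally disconnected profinite set. They take triangles to long exact sequences of abelian groups, commute with filtered colimits, and jointly detect quasi-isomorphisms.

\section{Preliminaries}\label{prelim}
This section recalls what we need about the two cohomologies and sets up a local-to-global principle. It applies equally to spaces over $C$, if one forgets the Galois action.

\subsection{De Rham and Hyodo-Kato cohomologies}
Throughout, $F$ is one of the functors
\[
Y\mapsto\rg_{\dr}(Y),\qquad Y\mapsto\rg_{\dr}(Y_C),\qquad Y\mapsto\rg_{\hk}(Y_C),
\]
with values in the corresponding category of Theorem \ref{main}, and $\Lambda=K,C,C^{\nr}$ is its field of coefficients. By construction (see \cite[Sec.~4]{CN} for the third functor), $F$ is a sheaf for the \'etale topology\footnote{In particular, it is defined on spaces that are not countable at infinity.} and is concentrated in degrees $\geq0$. Its compactly supported version is
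\[
F_c(Y):=\colim_{Z\subset|Y|\text{ compact}}[F(Y)\to F(Y\setminus Z)].
\]
This is the definition used in \cite{AGN} and \cite{DN}, because every compact subset of $|Y|$ or of $|Y_C|$ lies over a quasi-compact open of $Y$. For a tower we set $F_c(X_\infty):=\colim_iF_c(X_i)$.

For a closed subset $Z\subset|Y|$, put $F^\dagger(Z):=\colim_UF(U)$, where $U$ runs over the open neighborhoods of $Z$. If $Z$ is a dagger affinoid, the affinoids of a presentation of $Z$ give a basis of its neighborhoods, so $F^\dagger(Z)$ is the usual overconvergent cohomology of $Z$. We quote two standard facts about it (\cite{GK2} and \cite[Prop.~4.24, 4.26]{CN}; see \cite[Sec.~3]{Bos} for the solid language).
\begin{enumerate}
\item[(A)] For a dagger affinoid $Z$, the solid $\Lambda$-modules $H^nF^\dagger(Z)$ are finite free.
\item[(B)] The overconvergent cohomologies of a dagger affinoid $Z$ are related by a natural isomorphism $H^n_{\hk}(Z_C)\otimes_{C^{\nr}}C\simeq H^n_{\dr}(Z_C)$.
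\end{enumerate}

\begin{lemma}[Poincar\'e lemma]\label{poincare}
Let $Z$ be a dagger affinoid of $Y$, and view $Z\times\B^m$ as a dagger affinoid of $Y\times\A^m$. Then $F^\dagger(Z)\to F^\dagger(Z\times\B^m)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
By induction we may take $m=1$, and by (A) and (B) it suffices to treat de Rham cohomology. On overconvergent forms, the operator
\[
\sum_{l\geq0}s^l(\omega_l+ds\wedge\eta_l)\longmapsto\sum_{l\geq0}\frac{s^{l+1}}{l+1}\,\eta_l
\]
is well defined and continuous, because $|l+1|^{-1}$ grows at most polynomially. It is a homotopy between the identity and restriction to $s=0$.
\end{proof}

\subsection{Cohomology of neighborhoods}
Let $\sT$ be a locally compact Hausdorff topological space.

\begin{definition}
A \emph{system under $\sT$} is an inverse system of spaces $P=(P_i)$, indexed by a directed set, with compatible proper continuous maps $p_i:\sT\to|P_i|$ that jointly separate the points of $\sT$.
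\end{definition}

For $U\subset|P_i|$ and $j\geq i$, let $U_j$ be the preimage of $U$ in $|P_j|$. A \emph{neighborhood in $P$} of a closed set $S\subset\sT$ is a pair $(i,U)$, where $U\subset|P_i|$ is open and contains $p_i(S)$. These pairs form a directed set, with $(j,U')\geq(i,U)$ if $j\geq i$ and $U'\subset U_j$. Put
\[
F_P(S):=\colim_{(i,U)}F(U),\qquad F_{P,c}:=\colim_V\,[F_P(\sT)\to F_P(\sT\setminus V)],
\]
where $V$ runs over the relatively compact open subsets of $\sT$. The complex $F_P(S)$ is contravariant in $S$, lies in degrees $\geq0$, and vanishes for $S=\varnothing$. If $P$ is a single space $Y$ and $\sT=|Y|$, then $F_P=F^\dagger$.

\begin{lemma}\label{MV}\leavevmode
\begin{enumerate}
\item If $S$ is the intersection of a chain of compact sets $S_\alpha$, then $\colim_\alpha F_P(S_\alpha)\simeq F_P(S)$.
\item If $S_1$ is compact and $S_2$ is closed, there is a Mayer-Vietoris triangle
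\[
F_P(S_1\cup S_2)\to F_P(S_1)\oplus F_P(S_2)\to F_P(S_1\cap S_2).
\]
\item If all $p_i$ are surjective, then $F_{P,c}\simeq\colim_iF_c(P_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By compactness, every neighborhood of $S$ is a neighborhood of some $S_\alpha$.

(2) Consider the directed set of triples $(i,U_1,U_2)$ such that $(i,U_l)$ is a neighborhood of $S_l$ for $l=1,2$, and take the colimit of the Mayer-Vietoris triangles of $U_1,U_2$. The sets $U_1$, $U_2$, $U_1\cup U_2$ are clearly cofinal among the neighborhoods of $S_1$, $S_2$, $S_1\cup S_2$. It remains to check this for the intersection.

Let $(i,W)$ be a neighborhood of $S_1\cap S_2$. The closed sets $A_l:=S_l\setminus p_i^{-1}(W)$ are disjoint, and $A_1$ is compact. The sets $\{(a_1,a_2)\in A_1\times A_2: p_j(a_1)=p_j(a_2)\}$ are compact, decrease with $j$, and have empty intersection. So, for some $j\geq i$, the compact set $p_j(A_1)$ misses the closed set $p_j(A_2)$. Choose disjoint open neighborhoods $O_1,O_2$ of these two sets and put $U_l:=W_j\cup O_l$. Then $U_l\supset p_j(S_l)$ and $U_1\cap U_2=W_j$.

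(3) The neighborhoods of $\sT$ are the pairs $(i,|P_i|)$. As $p_i$ is proper and surjective, $(i,U)$ is a neighborhood of some $\sT\setminus V$ if and only if $|P_i|\setminus U$ is compact. The two colimits therefore agree.
\end{proof}

Applying (2) to $S$ and $\sT\setminus V$, where $V$ is open and $S\supset V$ is compact, gives the excision formula
\begin{equation}\label{excision}
[F_P(\sT)\to F_P(\sT\setminus V)]\simeq[F_P(S)\to F_P(S\setminus V)].
\end{equation}

\begin{proposition}\label{global}
Let $P'\to P$ be a morphism of systems under $\sT$ with the same index set. If $F_P(\{t\})\to F_{P'}(\{t\})$ is a quasi-isomorphism for every $t\in\sT$, then so is $F_{P,c}\to F_{P',c}$.
\end{proposition}
\begin{proof}
By \eqref{excision}, it suffices to show that $Q(S):=[F_P(S)\to F_{P'}(S)]$ vanishes for all compact $S$. Suppose not. Take the least $n$ such that $h^nQ(S)$ contains an element $c\neq0$ for some compact $S$. By Lemma \ref{MV}(1) and Zorn's lemma, we may shrink $S$ so that $c$ stays nonzero but vanishes on every proper compact subset. By hypothesis $S$ has at least two points, so it is the union of two proper compact subsets $S_1,S_2$. By Lemma \ref{MV}(2), $c$ comes from $h^{n-1}Q(S_1\cap S_2)=0$, a contradiction.
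\end{proof}

\subsection{Finiteness}
The next lemma is needed only for the statements about representations.

\begin{lemma}\label{finite}
Let $Y$ be a space.
\begin{enumerate}
\item Let $S'\subset S$ be finite unions of dagger affinoids such that $V:=S\setminus S'$ is open in $|Y|$. Then $H^nF_c(V)$ is a finite free $\Lambda$-module.
\item $H^nF_c(Y)$ is a filtered colimit of finite free $\Lambda$-modules.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For compact $Z\subset V$, the sheaf property gives $[F(Y)\to F(Y\setminus Z)]\simeq[F(V)\to F(V\setminus Z)]$. Passing to the colimit over $Z$ and using \eqref{excision}, we get
\[
F_c(V)\simeq[F(Y)\to F^\dagger(|Y|\setminus V)]\simeq[F^\dagger(S)\to F^\dagger(S')].
\]
Finite free $\Lambda$-modules are stable under kernels, cokernels and extensions. So the claim follows from (A) and Lemma \ref{MV}(2), by induction on the number of affinoids.

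(2) In view of the first isomorphism above, it suffices to put any compact set $Z$ inside such a $V$. Choose $S$ containing $Z$ in its interior. Cover the topological boundary of $S$ by finitely many dagger affinoids disjoint from $Z$, and let $S'$ be the intersection of their union with $S$.
\end{proof}

\section{Comparison at a point}
We come to the main step. Let $L$ be a complete valued extension of $K$. We use the same letter for a point $y\in Y(L)$ and for its image in $|Y|$, and we regard $\sh(y)$ as a subfield of $L$. Thus $F^\dagger(y)$ is the stalk of $F$ at $y$.

\begin{proposition}\label{point}
Let $(X_i)$ be a tower, and let $x_i\in X_i(L)$ be compatible points such that $\bigcup_i\sh(x_i)$ is dense in $L$. Let $Y$ be a space, let $y\in Y(L)$, and put $z_i:=(x_i,y)\in(X_i\times Y)(L)$. Then pullback along the first projection is a quasi-isomorphism
\[
\colim_iF^\dagger(x_i)\xrightarrow{\ \sim\ }\colim_iF^\dagger(z_i).
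\]
\end{proposition}
\begin{proof}
{\bf Step 1} (\emph{Reduction to affine space}).
After shrinking $Y$ around $y$, choose an \'etale map $g:Y\to\A^m$. It is also \'etale in the sense of Berkovich, since $Y$ has no boundary. Put $a:=g(y)$ and $w_i:=(x_i,a)$.

Write the finite extension $\sh(y)$ of $\sh(a)$ as $\sh(a)(\alpha)$. The field $\sh(z_i)$ is the closed subfield of $L$ generated by $\sh(x_i)$ and $\sh(y)$, so $\sh(z_i)=\sh(w_i)(\alpha)$. For large $i$, the field $\sh(x_i)\subset\sh(w_i)$ contains an element that is closer to $\alpha$ than any other conjugate of $\alpha$ over $\sh(a)$ is. Krasner's lemma then gives $\alpha\in\sh(w_i)$, that is, $\sh(z_i)=\sh(w_i)$.

An \'etale map inducing an isomorphism of completed residue fields at a point is a local isomorphism there \cite[Th.~3.4.1]{Ber}. Hence ${\rm id}\times g$ induces $F^\dagger(w_i)\simeq F^\dagger(z_i)$ for large $i$. We may therefore assume that $Y=\A^m$ and $y=a\in L^m$.

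\medskip
{\bf Step 2} (\emph{Tubes}).
Let $s$ be the tuple of coordinates on $\A^m$; we use the maximum norm on tuples. A \emph{tube of level $j$} is a compact set
\[
\Theta=\{|s-f|\leq r\}\subset|Z\times\A^m|,
\]
where $Z$ is a dagger affinoid neighborhood of $x_j$, $f$ is an $m$-tuple of analytic functions on a neighborhood of $Z$, and $r=|\lambda|$ with $\lambda\in K^\times$ satisfies $|a-f(x_j)|\leq r$. The last condition says that $z_j\in\Theta$. The substitution $s\mapsto(s-f)/\lambda$ carries $\Theta$ to $Z\times\B^m$, so Lemma \ref{poincare} gives
\begin{equation}\label{tube}
F^\dagger(Z)\xrightarrow{\ \sim\ }F^\dagger(\Theta).
\end{equation}

We claim that, \emph{for every open neighborhood $W$ of $z_i$, there is $j\geq i$ such that $W_j$ contains a tube of level $j$.} The preimage of $W$ under $(x_i,{\rm id}):|\A^m_L|\to|X_i\times\A^m|$ is an open neighborhood of the rational point $a$. So it contains the closed polydisc of center $a$ and some radius $r\in|K^\times|$. By density, there are $j\geq i$ and a tuple $f$ of functions near $x_j$ with $|a-f(x_j)|\leq r$. Let $\Theta\to Z$ be a tube defined by $f$ and $r$.

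Our polydisc also has center $f(x_j)$. It is thus the base change to $L$ of the fiber of $\Theta$ over $x_j$, and it maps onto that fiber. Hence the fiber lies in $W_j$. The image of $\Theta\setminus W_j$ in $Z$ is then a compact set missing $x_j$. Shrinking $Z$ so as to avoid it proves the claim.

\medskip
{\bf Step 3} (\emph{Conclusion}).
An element of $\colim_ih^nF^\dagger(z_i)$ is represented on some open neighborhood $W$ of some $z_i$. Restrict it to a tube contained in $W_j$. By \eqref{tube} it comes from $h^nF^\dagger(Z)$, hence from $h^nF^\dagger(x_j)$. This proves surjectivity.

An element of the kernel is represented, for large $i$, by a class $c$ on an open neighborhood $U$ of $x_i$ whose pullback vanishes on an open neighborhood $W\subset|U\times\A^m|$ of $z_i$. Take a tube $\Theta\subset W_j$. Its base $Z$ lies in $U_j$, and $c$ vanishes in $h^nF^\dagger(Z)$ by \eqref{tube}. So it vanishes in $h^nF^\dagger(x_j)$.
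\end{proof}

\section{Flip-flopping}
Fix a dual pair $X,\check X$ with limit $T$. Put $P_{ij}:=X_i\times_K\check X_j$ for $(i,j)\in I\times J$.

\subsection{The space at infinity}
The following lemma is the only place where the duality is used.

\begin{lemma}\label{top}
Let $\sT$ be the maximal Hausdorff quotient of the topological space $T^{\rm top}$ underlying $T$.
\begin{enumerate}
\item We have $\sT=\varprojlim_i|X_i|=\varprojlim_j|\check X_j|$. This space is locally compact, $X$, $\check X$ and $P$ are systems under it, and it maps onto each $|X_i|$ and each $|\check X_j|$.
\item For $t\in\sT$, there are a complete extension $L/K$ and compatible points $x_i\in X_i(L)$, $\check x_j\in\check X_j(L)$ such that $\bigcup_i\sh(x_i)$ is dense in $L$ and $t$ maps to $(x_i,\check x_j)$ in $|P_{ij}|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The transition maps of $(|X_i|)$ are proper and surjective. So the limit is locally compact Hausdorff, with proper surjective projections. The space $T^{\rm top}$ is the limit of the spaces underlying the adic spaces $X_i$ \cite[Lemmas 11.22, 15.6]{Sch1}. Passing to rank one generalizations gives a continuous surjection $T^{\rm top}\to\varprojlim_i|X_i|$, and two points with the same image have a common generalization.

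Over an affinoid of some $X_i$, this map restricts to a surjection from a quasi-compact space to a Hausdorff space. Since every point of $|X_i|$ has an affinoid neighborhood, it is a quotient map. Hence $\varprojlim_i|X_i|=\sT$, and likewise for $\check X$. Finally, $T\to P_{ij}^\diamond$ induces a continuous map $T^{\rm top}\to|P_{ij}|$, which factors through $\sT$. The map $\sT\to|P_{ij}|$ is proper because its composite with the projection to $|X_i|$ is.

(2) Write $t=(x_i)$ and let $L$ be the completion of $\bigcup_i\sh(x_i)$. The $x_i$ define a map $\Spd L\to T$, hence compatible maps $\Spd L\to(\check X_{j,L})^\diamond$ over $\Spd L$. The functor from seminormal rigid spaces over $L$ to diamonds over $\Spd L$ is fully faithful \cite[Prop.~10.2.3]{SW2}. So these maps come from compatible points $\check x_j\in\check X_j(L)$.
\end{proof}

\subsection{Flip-flopping at infinity}
\begin{proof}[Proof of Theorem \ref{main}]
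Index both towers by $I\times J$, which does not change any colimit. The projections $X\leftarrow P\to\check X$ are then morphisms of systems under $\sT$. By Lemma \ref{MV}(3), they induce maps
\begin{equation}\label{zigzag}
F_c(X_\infty)\simeq F_{X,c}\longrightarrow F_{P,c}\longleftarrow F_{\check X,c}\simeq F_c(\check X_\infty).
\end{equation}
Let $t\in\sT$, and take $x_i,\check x_j$ as in Lemma \ref{top}(2). The map $F_X(\{t\})\to F_P(\{t\})$ is the colimit over $j$ of the maps
\[
\colim_iF^\dagger(x_i)\to\colim_iF^\dagger\big((x_i,\check x_j)\big).
\]
Each of these is a quasi-isomorphism, by Proposition \ref{point} with $Y=\check X_j$. By Proposition \ref{global}, the left arrow of \eqref{zigzag} is a quasi-isomorphism. Exchanging the towers shows that the right arrow is one too. No choice enters the definition of \eqref{zigzag}, so it is natural for isomorphisms of dual pairs.
\end{proof}

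\subsection{Group actions}
An action of a group on a tower is an action on its index set together with compatible isomorphisms $\gamma:X_i\to X_{\gamma i}$. An action on a dual pair is an action on both towers for which the isomorphism of limits is equivariant.

\begin{corollary}\label{equiv}
Let $G,\check G$ be locally profinite groups such that $G\times\check G$ acts continuously on the dual pair. Assume that each $X_i$ is acted on trivially by an open subgroup of $G$, and each $\check X_j$ by an open subgroup of $\check G$. Then \eqref{zigzag} induces isomorphisms of smooth solid representations of $G\times\check G$
\[
H^nF_c(X_\infty)\simeq H^nF_c(\check X_\infty).
\]
In the Hyodo-Kato case they commute with $\varphi$, $N$ and $\sg_K$.
\end{corollary}
\begin{proof}
By Theorem \ref{main} we have an isomorphism of solid modules, with the extra structures in the Hyodo-Kato case, that commutes with every element of $G\times\check G$. Call the common module $M$. Each vector of $M(*)$ comes from a finite level of either tower. It is therefore fixed by an open subgroup of $G$ and by an open subgroup of $\check G$.

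It remains to pass from points to condensed sets. By Lemma \ref{finite}(2), $M=M(*)\otimes_{\Lambda(*)}\Lambda$ is a direct sum of copies of $\Lambda$. So a map from a condensed set to $M$ is determined by its effect on points. It follows that the two action maps $(G\times\check G)\times M\to M$ agree. It also follows that an open subgroup fixing a vector acts trivially on the copy of $\Lambda$ that the vector spans, so $M$ is smooth as a solid representation.
\end{proof}

In \cite[Cor.~1.5]{DN}, the groups $G,\check G$ are profinite and $T$ is a torsor under each of them over a space. That situation is covered by taking the towers $(T/H)_H$ and $(T/\check H)_{\check H}$, where $H$ and $\check H$ run over the open subgroups.

\section{Flip-flopping for dual towers of local Shimura varieties}
We now deduce the first two theorems of the introduction.

\subsection{The Drinfeld and Lubin-Tate towers}
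Let $K/\Q_p$ be finite, $G=\GL_d(K)$ and $\check G=D^\times$. For $m\geq1$ put $G_m:=1+\varpi^m\mathbb M_d(\so_K)$.

\subsubsection{Duality of the towers}
Index the Lubin-Tate tower by the compact open subgroups of $G$, and the Drinfeld tower by those of $\check G$. The group $G\times\check G$ acts on both towers, and each compact open subgroup acts trivially on the level that it indexes. The levels are smooth and partially proper over $\breve K$. The duality theorem (\cite{Fal}, \cite{Far}, \cite[Th.~7.2.3]{SW1}) identifies the two limits, compatibly with $G\times\check G$ and with the Weil descent data. After division by $\varpi$ these data are effective. We obtain a dual pair $\LT^\varpi,\sm^\varpi$ over $K$ that satisfies the hypotheses of Corollary \ref{equiv}. These are the towers of Theorem \ref{mainLT}, as defined in \cite[Sec.~7.1]{DN}.

\subsubsection{Admissibility}
Let $F$ be $\rg_{\dr}((-)_C)$ or $\rg_{\hk}((-)_C)$.

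\begin{proposition}\label{adm}
For all $m\geq1$, the $\Lambda$-module $H^nF_c(\LT^\varpi_\infty)^{G_m}$ is finite free.
\end{proposition}
\begin{proof}
Let $Y'\to Y$ be a finite \'etale Galois covering with group $\Delta$. Since $F$ is an \'etale sheaf and $\Delta$-invariants are exact in characteristic $0$, we have $H^nF_c(Y)=H^nF_c(Y')^\Delta$. So the module in question is $H^nF_c(\LT^\varpi_{G_m})$.

Over $C$, the space $\LT^\varpi_{G_m}$ is a finite disjoint union of copies of the geometric generic fiber $V$ of $\Spf R_m$, where $R_m$ is Drinfeld's deformation ring of level $m$. The ring $R_m$ is regular \cite[Th.~2.1.2]{Str}. It is also the completed local ring of a scheme $\mathfrak X$ of finite type over $\so_{\breve K}$ at a closed point of the special fiber \cite[Sec.~2.3]{Str}. Shrink $\mathfrak X$ around this point so that it is affine and regular, and choose a closed embedding in an affine space that sends the point to the origin of the special fiber.

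Then $Y:=\mathfrak X_C^{\rm an}$ is smooth and partially proper, and $V$ is its intersection with the open unit polydisc. Thus $V=S\setminus S'$, where $S$ is the intersection of $Y$ with the closed unit polydisc and $S'$ is the union, over the coordinates $s_l$, of the dagger affinoids $S\cap\{|s_l|=1\}$. Now apply Lemma \ref{finite}(1) over $C$.
\end{proof}

\subsubsection{Flip-flopping}
\begin{proof}[Proof of Theorem \ref{mainLT}]
Corollary \ref{equiv} gives the two isomorphisms and smoothness. Proposition \ref{adm} gives admissibility under $G$ on the Lubin-Tate side, and the isomorphisms carry it to the Drinfeld side.
\end{proof}

Taking invariants under a compact open subgroup of $\check G$ shows that the compactly supported de Rham and Hyodo-Kato cohomologies of each finite level of $\sm^\varpi$ are admissible $G$-representations as well.

\subsection{Dual basic local Shimura varieties}
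\begin{proof}[Proof of Theorem \ref{mainSh}]
The local Shimura varieties $\Sh_H(G,b,\mu)$, for compact open subgroups $H\subset G(\Q_p)$, form a tower of smooth partially proper rigid spaces over $\breve E$ (\cite[Lecture 24]{SW2}, \cite[Sec.~IX.3]{FS}). The group $G(\Q_p)\times\check G(\Q_p)$ acts on this tower, and $H$ acts trivially at level $H$. The same holds for the dual datum. By \cite[Cor.~23.3.2]{SW2}, the limits of the two towers are equivariantly isomorphic as diamonds over $\Spd\breve E$. So Corollary \ref{equiv} applies with $K=\breve E$, in which case $C^{\nr}=\breve\Q_p$.
\end{proof}

\end{document}
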